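\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\1}{\mathbf{1}}

\title[Autocorrelation and the depth of bent partitions]
{Vanishing Autocorrelation and\\ the Depth of Bent Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu proved that if $\F_p^n$ is divided into the $K$ cells of a bent
partition, then each nonzero translation keeps exactly $p^n/K$ points in
their own cells.  In particular $K=p^t$, which answers a question of Anbar
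and Meidl.  We give a shorter proof: the autocorrelations of the generated
bent functions are all zero, and their sum is a nonzero multiple of the
difference between the two sides of Wu's identity.  The argument needs no
equidistribution of derivatives, no irreducibility of a cyclotomic
polynomial and no collision probability, and it does not use that $p$ is
prime.  We also derive Wu's bound $t\le\lfloor n/2\rfloor$ without quoting
the cell-size theorem or the restriction on odd dimensions.  The only
outside fact used is Fourier inversion on $\F_p^n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and divide $V=\F_p^n$ into $K$ nonempty cells, where
$p\mid K$.  Giving each value in $\F_p$ to $K/p$ of the cells defines a
function $V\to\F_p$.  Anbar and Meidl~\cite{AM} call the partition
\emph{bent}, of \emph{depth} $K$, when all functions obtained in this way are
bent.

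They asked whether the depth is necessarily a power of $p$.  Wang, Wei, and
Fu showed that it is when the generated functions are all regular, or all
weakly regular but not regular~\cite{WWF}.  Partitions with symmetric cells
were treated in~\cite{WWFLLa}.  Wu settled the question in
general~\cite[Theorem~4.1]{Wu}.  With $L(x)$ the label of the cell
containing $x$, Wu's theorem says that
\[
  D_h:=\#\{x\in V:L(x+h)=L(x)\}=p^n/K\qquad(h\ne0).
\]

The proof in~\cite{Wu} starts from the vanishing of the autocorrelation
$C_f(h)$ of a bent function $f$.  It uses the minimal polynomial of a
primitive $p$th root of unity to turn this into a count of the zeros of a
derivative.  It then computes the probability that a random balanced
assignment merges two cells, averages the zero counts, and solves the
resulting equation for $D_h$.  We show that the passage to zero counts can
be omitted.  Adding the autocorrelations themselves over the generated
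functions gives
\[
  0=\sum_f C_f(h)=\gamma\,(p^n-KD_h),
\]
where $\gamma$ is a nonzero constant whose value is not needed.

This note makes three contributions.
\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item Wu's theorem is obtained at full strength from vanishing
        autocorrelation, the symmetry between the labels, and the fact that
        the $p$th roots of unity add up to zero.  The whole argument is
        Lemma~\ref{lem:sum} and the display that proves
        Theorem~\ref{thm:main}.
  \item The bound $t\le\lfloor n/2\rfloor$ for $K=p^t$ is proved from the
        definitions.  One exchange argument replaces the two results
        quoted for it in~\cite{Wu}.
  \item Since the cyclotomic step is gone, the proof of the main identity
        applies unchanged to composite moduli.
\end{enumerate}

The theorem, its corollaries and the idea of summing over all balanced
assignments are Wu's.  Lemma~\ref{lem:sum}, which takes the place of the
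collision probability, is a form of the familiar Gram matrix of a regular
simplex centred at the origin.  What is offered here is its direct
application to autocorrelations.  The cell sizes of a bent partition were
found in even dimension by Anbar and Meidl~\cite[Theorem~3]{AM}, and the
restriction in odd dimension is recorded in~\cite[Remark~2]{AKM}.
Exchanging the values on one or two pairs of cells is also a known device;
it is applied to weakly regular partitions in the proof
of~\cite[Theorem~1]{WWFLLb}.

Our comparisons refer to the version of~\cite{Wu} dated 28 August 2026,
which contains the only earlier unconditional proof that we know.  The same
arXiv record also carries the title \emph{Bent and Plateaued Partitions:
Difference Laws, Depth Spectra and Extension}; we have not seen the text
with that title.

\section{Definitions}

Put $\zeta=e^{2\pi\sqrt{-1}/p}$.  The Walsh transform and the
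autocorrelation of $f:V\to\F_p$ are
\[
  W_f(u)=\sum_{x\in V}\zeta^{f(x)-u\cdot x},
  \qquad
  C_f(h)=\sum_{x\in V}\zeta^{f(x+h)-f(x)}.
\]
The function $f$ is \emph{bent} if $|W_f(u)|^2=p^n$ for all $u\in V$.
Multiplying out gives $|W_f(u)|^2=\sum_hC_f(h)\zeta^{-u\cdot h}$.  By Fourier
inversion, a bent function therefore satisfies
\begin{equation}\label{eq:auto}
  C_f(h)=\sum_{u\in V}\zeta^{u\cdot h}=0\qquad(h\ne0).
\end{equation}

Throughout, $I$ is a set of $K$ labels, with $K$ a positive multiple of $p$.
A map $c:I\to\F_p$ is \emph{balanced} if it takes each value $K/p$ times.
We write $\B$ for the nonempty set of balanced maps.  As the $p$th roots of
unity add up to zero,
\begin{equation}\label{eq:zero}
  \sum_{i\in I}\zeta^{c(i)}=0\qquad(c\in\B).
\end{equation}

\begin{definition}
A surjection $L:V\to I$ defines a \emph{bent partition} of depth $K$, with
cells $A_i=L^{-1}(i)$, if $c\circ L$ is bent for each $c\in\B$.
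\end{definition}

In terms of the cells, $D_h=\sum_i|A_i\cap(A_i-h)|$.  When this number has
the same value $\lambda$ for all $h\ne0$, the cells are called a
\emph{partitioned difference family} of index $\lambda$, and $L$ is called
\emph{zero-difference balanced} with parameter $\lambda$.

\section{A zero-sum lemma}

The following identity concerns the labels alone.

\begin{lemma}[Detecting equal labels]\label{lem:sum}
There is a constant $\gamma\ne0$ such that, for all $i,j\in I$,
\[
  S(i,j):=\sum_{c\in\B}\zeta^{c(i)-c(j)}=\gamma\,(1-K\1_{i=j}).
\]
\end{lemma}

\begin{proof}
Permuting the labels permutes $\B$, so $S(i,j)$ has a single value $\gamma$
for $i\ne j$.  By~\eqref{eq:zero} we have $\sum_iS(i,j)=0$, so
$S(j,j)=\gamma(1-K)$.  Also $S(j,j)=|\B|>0$, so $\gamma\ne0$.
\end{proof}

\section{The difference family and the depth}

\begin{theorem}[Wu's difference theorem]\label{thm:main}
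If $L:V\to I$ defines a bent partition of depth $K$, then $KD_h=p^n$ for all
$h\ne0$.  That is, the cells are a partitioned difference family of index
$p^n/K$, and $L$ is zero-difference balanced with parameter $p^n/K$.
\end{theorem}

\begin{proof}
By~\eqref{eq:auto} and Lemma~\ref{lem:sum},
\[
  0=\sum_{c\in\B}C_{c\circ L}(h)
   =\sum_{x\in V}S\bigl(L(x+h),L(x)\bigr)
   =\gamma\,(p^n-KD_h).\qedhere
\]
\end{proof}

\begin{corollary}[Depth]\label{cor:depth}
The depth of a bent partition of $\F_p^n$ is $K=p^t$ with $1\le t<n$.
\end{corollary}

\begin{proof}
The cells are nonempty, so $|V|\ge K\ge p$ and there is some $h\ne0$.  From
$KD_h=p^n$ we get $K=p^t$ with $t\ge1$.  We also get $D_h>0$, so some cell
has two points and $K<p^n$.
\end{proof}

This completes the proof of the main theorem and answers the question of
Anbar and Meidl.  To recover the sharper bound
of~\cite[Corollary~4.4]{Wu}, we use one Walsh coefficient.  With
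$s_i=|A_i|$, the condition $|W_{c\circ L}(0)|^2=p^n$ reads
\begin{equation}\label{eq:sizes}
  \Bigl|\sum_{i\in I}s_i\zeta^{c(i)}\Bigr|^2=p^n\qquad(c\in\B).
\end{equation}

\begin{lemma}[Two exchanges]\label{lem:sizes}
In a bent partition of depth $K\ne3$, some $K-1$ cells have the same size.
\end{lemma}

\begin{proof}
The case $K=2$ is trivial, so let $K\ge4$.  We claim that
\begin{equation}\label{eq:four}
  s_i=s_j\quad\text{or}\quad s_k=s_l
  \qquad\text{whenever $i,j,k,l$ are distinct.}
\end{equation}
Choose $c\in\B$ whose values at $i,j,k,l$ are $1,0,1,0$ if $K\ge2p$, and
$1,-1,2,-2$ if $K=p$ (in which case $p\ge5$).  Put $z_r=\zeta^{c(r)}$ and
$w=\sum_rs_rz_r$.  Exchanging the values of $c$ at $i,j$, or at $k,l$, adds
to $w$ the number
\[
  \alpha=(s_j-s_i)(z_i-z_j)
  \qquad\text{or}\qquad
  \beta=(s_l-s_k)(z_k-z_l),
\]
respectively.  The factors $z_i-z_j$ and $z_k-z_l$ are nonzero, and they are
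either equal or both purely imaginary.  Hence $\alpha\overline\beta$ is
real.  Exchanges preserve balance, so~\eqref{eq:sizes} gives
\[
  0=|w+\alpha+\beta|^2-|w+\alpha|^2-|w+\beta|^2+|w|^2
   =2\alpha\overline\beta,
\]
which proves~\eqref{eq:four}.

If the sizes are not all equal, number the cells so that $s_1\ne s_2$.
Then~\eqref{eq:four} gives $s_3=\dots=s_K$.  Applied to
$(i,j,k,l)=(1,3,2,4)$, it shows that $s_1$ or $s_2$ has this value too.
\end{proof}

\begin{corollary}[Half-dimension bound]\label{cor:half}
A bent partition of depth $K=p^t$ has $t\le\lfloor n/2\rfloor$.  In
particular $K\mid p^{n/2}$ when $n$ is even.  If $n$ is odd, then $p=K=3$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:depth} gives $n\ge2$.  If $K=3$, then $p=3$ and $t=1$,
and all the assertions hold.  Otherwise, by Lemma~\ref{lem:sizes}, there
are integers $s$ and $d$ such that one cell has size $s+d$ and the others
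have size $s$.  By~\eqref{eq:zero} and~\eqref{eq:sizes} we have $d^2=p^n$, so
$n$ is even.  Counting the points of $V$ gives $Ks=p^n-d=d(d-1)$.  As $K$ is
a power of $p$ and $p\nmid d-1$, it divides $d=\pm p^{n/2}$.
\end{proof}

\section{Consequences and limits}

In the proof of Theorem~\ref{thm:main}, only the first equality uses
bentness.  The others hold for an arbitrary partition and an arbitrary
modulus.

\begin{proposition}[Mean autocorrelation]\label{prop:mean}
Let $b\ge2$ divide $K=|I|\ge2$, and let $L:G\to I$ be any map on a finite
additive group.  Define $\B$, $C_f$ and $D_h$ as before, with $G$, $\Z/b\Z$
and $e^{2\pi\sqrt{-1}/b}$ in place of $V$, $\F_p$ and $\zeta$.  Then
\[
  \frac1{|\B|}\sum_{c\in\B}C_{c\circ L}(h)=\frac{KD_h-|G|}{K-1}
  \qquad(h\in G).
\]
\end{proposition}

\begin{proof}
The $b$th roots of unity add up to zero, so Lemma~\ref{lem:sum} holds with
the same proof, which also shows that $|\B|=\gamma(1-K)$.  Summing the lemma
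over the pairs $(L(x+h),L(x))$ gives
$\sum_cC_{c\circ L}(h)=\gamma(|G|-KD_h)$.  Divide by $|\B|$.
\end{proof}

Thus $KD_h=|G|$ holds precisely when the autocorrelations at $h$ have mean
zero.  For example, let $G=(\Z/b\Z)^n$, and suppose that each $c\circ L$ has
a Walsh transform of constant modulus, so that it is generalized bent in
the sense of Kumar, Scholtz, and Welch~\cite{KSW}.  The derivation
of~\eqref{eq:auto} is unchanged, and hence $KD_h=b^n$ for $h\ne0$.

For composite $b$, the step from vanishing autocorrelation to a count of
zeros is false for individual functions.  The map $f:\Z/4\Z\to\Z/4\Z$ with
values $0,0,0,2$ has $C_f(h)=0$ for each $h\ne0$, yet $f(x+h)=f(x)$ has two
solutions instead of one.  The step we have removed therefore depends on
the modulus, while the theorem does not.

Proposition~\ref{prop:mean} controls only a mean, so it gives no criterion
for a partition to be bent.  We do not address which depths occur, and,
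unlike the main identity in~\cite{Wu}, our proofs have not been checked by a
proof assistant.

\section{Conclusion}

For any partition of $\F_p^n$ into $K$ cells with $p\mid K$, the integer
$KD_h-p^n$ is a fixed nonzero multiple of the total autocorrelation at $h$
of the functions generated by balanced assignments.  For a bent partition
and $h\ne0$, every term of that total is zero.  This gives the difference
family and the prime-power depth.  Two exchanges in the Walsh coefficient at
the origin then give the bound $t\le\lfloor n/2\rfloor$.

\end{document}
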